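\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\mathsf t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\md}{mod}

\title{Rational Poincar\'e Series for Jacobi-finite Ginzburg Algebras}
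\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the homology of the Ginzburg algebra of every Jacobi-finite quiver with potential has a rational Poincar\'e series. Its Betti numbers are periodic, grow linearly, or grow exponentially, extending the Dynkin--Euclidean--wild trichotomy for acyclic quivers. More generally, let $\Phi$ be an autoequivalence of a Hom-finite algebraic 2-Calabi-Yau category with a cluster-tilting object $T$. For every object $X$, the dimensions of $\Hom(X,\Phi^nT)$ eventually satisfy a linear recurrence. To prove this, we show that the torsion classes of the objects $\Phi^nT$ converge to a periodic orbit.
\end{abstract}

\maketitle

\section*{Introduction}

The Ginzburg algebra of a quiver with potential is a 3-Calabi-Yau dg algebra whose zeroth homology is the Jacobian algebra \cite{Gi,Ke}. When the Jacobian algebra is finite dimensional, so is each higher homology group, and these groups record the morphisms from the canonical cluster-tilting object of Amiot's cluster category to its negative shifts \cite{Am}. The homology is the space on which the minimal model lives, so any description of the minimal model begins with its Betti numbers.

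For an acyclic quiver $Q$, Hermes \cite{He} identified the homology with $\bigoplus_n\tau^{-n}\Bbbk Q[n]$. The Betti numbers are therefore governed by the Coxeter transformation. They satisfy a linear recurrence, and their growth is bounded, linear or exponential according as $Q$ is Dynkin, Euclidean or wild; see also Bergh and Oppermann \cite{BO}. With a potential the Jacobian algebra usually has infinite global dimension, and no Coxeter transformation is available. Rationality then becomes a question of the kind asked by Serre and Kaplansky for loop spaces and local rings. In those settings the answer is negative \cite{An}, even for Gorenstein rings \cite{Bo}.

Cluster theory replaces the Coxeter transformation by a piecewise linear map. Ishibashi and Kano \cite{IK1} compute growth rates under the hypothesis of \emph{sign stability}, which says that orbits eventually remain in one domain of linearity. In \cite{IK2} they verify it for the Donaldson--Thomas transformations of representation-infinite acyclic quivers, and ask for a finite--tame--wild trichotomy beyond the acyclic case. Piecewise linearity alone does not give rationality, as the degree sequences of monomial maps show \cite{HP}.

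In this paper we prove rationality, and a trichotomy, for all Jacobi-finite quivers with potential. Loops and 2-cycles are allowed, the potential may be degenerate, and the shift need not be realized by a sequence of mutations.

\subsection{Results}
The ground field $\Bbbk$ is algebraically closed of characteristic $0$. Modules over finite dimensional algebras are finite dimensional right modules. We write $D$ for the $\Bbbk$-dual and $\hom$ for $\dim\Hom$.

\begin{definition}
Let $(Q,W)$ be a finite quiver with potential. Its \emph{Ginzburg algebra} $\Gamma$ is the completed path algebra on the arrows $\alpha$ of $Q$ in degree $0$, reversed arrows $\alpha^*$ in degree $1$, and loops $t_i$ in degree $2$, with
\[d\alpha^*=\partial_\alpha W,\qquad d\sum_it_i=\sum_\alpha[\alpha,\alpha^*].\]
The pair is \emph{Jacobi-finite} if $H_0\Gamma$ is finite dimensional.
\end{definition}

\begin{thmA}[Theorem \ref{thm:Ginzburg}]
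Let $(Q,W)$ be Jacobi-finite and put $b_n=\dim H_n\Gamma$. Then $\sum_nb_nt^n$ is a rational function. Exactly one of the following holds:
\begin{enumerate}
\item $b_n$ is periodic;
\item $b_n=a_nn+c_n$ for large $n$, with $a_n>0$ and $c_n$ periodic;
\item $b_n\asymp n^k\lambda^n$ for an integer $k\geq0$ and an algebraic unit $\lambda>1$.
\end{enumerate}
\end{thmA}

In particular, quadratic growth never occurs. Rationality also holds for a bigrading such as the one used in \cite{He}. For an algebra $A$ of global dimension at most $2$, let $\mathbb S_2$ be the Serre functor of its bounded derived category followed by $[-2]$. Recall that $A$ is \emph{$\tau_2$-finite} if $H_0(\mathbb S_2^{-m}A)=0$ for large $m$.

\begin{thmB}[Theorem \ref{thm:Weights}]
If $A$ is $\tau_2$-finite, then
\[\sum_{m,n\geq0}\dim H_n(\mathbb S_2^{-m}A)\,q^mt^n\]
is a rational function of $q$ and $t$.
\end{thmB}

Our argument applies to all autoequivalences. Let $\C$ be a Hom-finite, Krull--Schmidt, algebraic 2-Calabi-Yau triangulated category. Suppose that it has a basic cluster-tilting object $T$ with $r$ indecomposable summands, and let $\Phi$ be a triangle autoequivalence of $\C$.

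\begin{thmC}[Corollary \ref{cor:Rational}]
For every rigid object $R$ there are $p\geq1$ and $\Pi\in GL_r(\Z)$ such that
\[\det(1-t^p\Pi)\sum_{n\geq0}\dim\C(X,\Phi^nR)\,t^n\]
is a polynomial for every object $X$.
\end{thmC}

These results come from a statement about torsion classes. The object $\Phi^nT$ determines the torsion class of $\C(T,T)$-modules generated by $\C(T,\Phi^nT)$. Let $t_nN$ be the torsion submodule of $N$.

\begin{thmD}[Theorem \ref{thm:Main}]
There is $p\geq1$ such that, for every module $N$, we have $t_{n+p}N=t_nN$ for all large $n$.
\end{thmD}

\begin{remark}
Theorem D is a periodic form of sign stability for the orbit of $T$. The proof gives no bound on $p$ or on the time at which periodicity begins. We make no claim about the higher products on $H_*\Gamma$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:Pres} recalls general presentations \cite{DF} and Fei's tropical $F$-polynomials \cite{Fe}. In Section \ref{sec:PL} we attach to $\Phi$ a piecewise linear map that permutes a family of convex functions. For mutations this structure goes back to \cite{DK,DWZ,Pl}. We construct it in general from Palu's index formula.

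In Section \ref{sec:Exp} we show that the exponentially growing part of the orbit of $T$ evolves linearly and splits off. The remaining nonlinearity is controlled by an abelian category of \emph{slow} modules. Section \ref{sec:Finite} uses Liouville's inequality to prove that this is the module category of a finite dimensional algebra.

In Section \ref{sec:Slow} we deduce that the remaining part of the orbit grows at most linearly and contains a three-term arithmetic progression. Convexity then forces the whole of it to be eventually arithmetic, proving Theorem D. Section \ref{sec:Ginzburg} returns to Ginzburg algebras.

\section{Presentations and convex functions}\label{sec:Pres}

Throughout this section $A$ is a finite dimensional algebra.

\subsection{Tropical $F$-polynomials}
We write elements of $K_0(\operatorname{proj}A)\otimes\R$ as columns, and the dimension vector $[N]$ of a module as a row, so that $[N][P]=\hom(P,N)$. Put
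\[f_N(h)=\max_{N'\subseteq N}[N']h,\qquad \check f_N(h)=f_N(h)-[N]h=\max_{N\twoheadrightarrow Q}(-[Q]h).\]
These functions are nonnegative, convex and positively homogeneous. The submodules attaining the first maximum, which we call \emph{maximizers}, are closed under sums and intersections. Let $t_hN$ be the smallest one.

Let $\T_h$ consist of the modules whose nonzero quotients all satisfy $[Q]h>0$. Let $\F_h$ consist of those whose nonzero submodules all satisfy $[N']h<0$. Then $\T_h$ is a torsion class with radical $t_h$, and the quotient of $N$ by its largest maximizer lies in $\F_h$; see \cite{BKT,AI}. A module is \emph{$h$-semistable} if $f_N(h)=\check f_N(h)=0$.

\subsection{General presentations}
A \emph{presentation} is a map $d:P_1\to P_0$ of projectives. Its \emph{weight} is $y=[P_0]-[P_1]$. Put $C_d=\operatorname{coker}d$ and $K_d=\ker\nu d$, where $\nu$ is the Nakayama functor. The exact sequence
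\begin{equation}\label{eq:Four}
0\to\Hom(C_d,N)\to\Hom(P_0,N)\to\Hom(P_1,N)\to D\Hom(N,K_d)\to0
\end{equation}
gives $[N]y=\hom(C_d,N)-\hom(N,K_d)$. Hence
\begin{equation}\label{eq:Ineq}
\hom(C_d,N)\geq f_N(y),\qquad \hom(N,K_d)\geq\check f_N(y),
\end{equation}
and one is an equality exactly when the other is.

\begin{lemma}\label{lem:Filtration}
Every module in $\T_y$ has a filtration whose factors are quotients of $C_d$. Every module in $\F_y$ has one whose factors are submodules of $K_d$.
\end{lemma}

\begin{proof}
A nonzero module in $\T_y$ receives a nonzero map from $C_d$, and the cokernel lies in $\T_y$. Use induction. The second statement is dual.
\end{proof}

A \emph{general} presentation of weight $y$ is one in a suitable dense open subset of $\Hom(P_1,P_0)$, where $P_0$ and $P_1$ have no common summand. Allowing common summands changes a general presentation only by a contractible summand. If $d$ is \emph{rigid}, meaning that $\Hom(C_d,K_d)=0$, then its orbit is dense \cite{DF}.

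\begin{theorem}[Fei {\cite[\S3]{Fe}}]\label{thm:Fei}
For every $N$ and every weight $y$ there is $m\geq1$ such that equality holds in \eqref{eq:Ineq} for a general presentation of weight $my$.
\end{theorem}

Put $e_d=\check f_{C_d}+f_{K_d}$.

\begin{lemma}\label{lem:General}
\begin{enumerate}
\item For each $N$, the integer $m$ in Theorem \ref{thm:Fei} can be chosen independently of $y$.
\item If $d$ is rigid, equality holds in \eqref{eq:Ineq} for all $N$.
\item For each weight $y$ there is a function $\kappa_y$ with $\kappa_y\leq e_d$ for all $d$ of weight $y$, and equality for general $d$. Moreover $\kappa_{y+y'}\leq\kappa_y+\kappa_{y'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover the space by finitely many full-dimensional simplicial cones on which $f_N$ is linear, each generated by weights at which equality is attained. Direct sums give equality at all nonnegative integer combinations of the generators of one cone. Take $m$ divisible by the indices of the lattices they generate.

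(2) Apply Theorem \ref{thm:Fei} to $d^{\oplus m}$, whose orbit is dense.

(3) For rational $h$, the number $e_d(h)$ is the minimum of
\[\tfrac1m\bigl(\hom(C_d,K_{d'})+\hom(C_{d'},K_d)\bigr)\]
over all $m$ and all $d'$ of weight $mh$. By \eqref{eq:Four} each expression is upper semicontinuous in $d$. So for any $d_0$ of weight $y$, a general $d$ satisfies $e_d(h)\leq e_{d_0}(h)$. Only finitely many functions $e_d$ occur on $\Hom(P_1,P_0)$, and finitely many rational points test all inequalities between them. This gives $\kappa_y$. Direct sums give subadditivity.
\end{proof}

\section{Autoequivalences as piecewise linear maps}\label{sec:PL}

We fix $\C$, $\Phi$ and $T=T_1\oplus\dots\oplus T_r$ as in the introduction. Put
\[J=\C(T,T),\qquad F=\C(T,-),\qquad V=K_0(\operatorname{proj}J)\otimes\R=\R^r.\]
We write $FX[1]$ for $F(X[1])$, and $|\cdot|$ for the maximum norm. The letter $C$ denotes a constant that may change from line to line.

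\subsection{Indices}
Every $X$ lies in a triangle $T''\to T'\to X\to T''[1]$ with $T',T''\in\operatorname{add}T$. Applying $F$ gives a presentation $d$ with $C_d=FX$ and $K_d=FX[1]$. Its weight is the \emph{index} $\ind X$. Every presentation, and hence every module, arises in this way. We put $e_X=e_d$, and call $X$ general if $d$ is.

Applying $\C(-,X[1])$ to such a triangle for $Y$ and using \eqref{eq:Four} gives
\begin{equation}\label{eq:Ext}
\dim\C(Y,X[1])=\hom(FY,FX[1])+\hom(FX,FY[1])\geq e_X(\ind Y).
\end{equation}
In particular rigid objects have rigid presentations. By Lemma \ref{lem:General}, equality holds if $Y$ is rigid, or if $Y$ is general of sufficiently divisible index.

\begin{theorem}[Palu {\cite[\S\S2--3]{Pa1}}, \cite{Pa2}]\label{thm:Palu}
There is a skew-symmetric integer matrix $B$, determined by $J$, with the following properties.
\begin{enumerate}
\item For every triangle $X\to Y\to Z\xrightarrow{\epsilon}X[1]$,
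\[\ind X-\ind Y+\ind Z=B[\operatorname{im}F\epsilon]^\tr.\]
\item If another basic cluster-tilting object has matrix $B'$, and the indices of its summands are the columns of $G$, then $B=GB'G^\tr$.
\end{enumerate}
\end{theorem}

\subsection{The action}
For $n\in\Z$, let $G_n$ be the matrix with columns $\ind\Phi^nT_i$. Put $N_i=F\Phi^{-1}T_i[1]$. Apply $\Phi$ to a triangle $T''\to T'\to Y\to T''[1]$. By Calabi-Yau duality, the kernel of $\C(T_i,\Phi T''[1])\to\C(T_i,\Phi T'[1])$ is dual to the cokernel of $\Hom(FT',N_i)\to\Hom(FT'',N_i)$. Thus Theorem \ref{thm:Palu} gives
\begin{equation}\label{eq:Index}
\ind\Phi Y=G_1\ind Y+B\bigl(\hom(N_i,FY[1])\bigr)_i.
\end{equation}

\begin{definition}
Define $\phi=\phi_\Phi:V\to V$ by $\phi(h)=G_1h+B(\check f_{N_i}(h))_i$. A \emph{piece} of $\phi$ is a linear map agreeing with $\phi$ on a nonempty open set. Let $I(h)$ be the matrix with rows $[t_hN_i]$.
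\end{definition}

We have $\ind\Phi Y=\phi(\ind Y)$ whenever equality holds in \eqref{eq:Ext} for $X=\Phi^{-1}T$.

\begin{proposition}\label{prop:Action}
\begin{enumerate}
\item The assignment $\Phi\mapsto\phi_\Phi$ is a group action on $V$, and $e_{\Phi X}\circ\phi=e_X$ for every $X$.
\item On an open set where $I(h)=I$ is constant, the piece $L$ of $\phi$ satisfies
\[L^{-1}=G_{-1}-BI^\tr,\qquad LBL^\tr=B.\]
In particular $L\in GL_r(\Z)$.
\item Let $b=\max|B_{ij}|$. For all $n$ and $j$, the two functions $b\,e_T\circ\phi^n\pm(\phi^n)_j$ are sums of a linear form and a nonnegative combination of functions $f_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a rational $h$ and write $t=t_h$, $I=I(h)$. Let $Y$ be general, with index $y$ a sufficiently divisible multiple of $h$. Then $y'=\ind\Phi Y$ equals $\phi(y)$, and
\[\Hom(FY,N_i/tN_i)=0=\Hom(tN_i,FY[1]).\]
Take a triangle $R''\to R'\to Y\to R''[1]$ with $R',R''\in\operatorname{add}\Phi^{-1}T$. It gives an exact sequence $FY\to A\to A'\to FY[1]$, where $A=FR''[1]$ and $A'=FR'[1]$ are sums of modules $N_i$. Let $K$ be the image of $FY$.

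The displayed vanishings give $K\subseteq tA$ and $tA'\subseteq A/K$. Since $A/tA$ is torsion-free, $tA'=tA/K$. Therefore $[K]^\tr=-I^\tr y'$, and Theorem \ref{thm:Palu} yields
\begin{equation}\label{eq:Inverse}
y=(G_{-1}-BI^\tr)y'.
\end{equation}

Put $N_j^-=F\Phi T_j[1]$. The computation leading to \eqref{eq:Index}, applied to $\Phi^{-1}$ and $\Phi Y$, shows that $[K]_j=\hom(N_j^-,F\Phi Y[1])\geq\check f_{N_j^-}(y')$. On the other hand, $\bigoplus_itN_i$ is a sub-bimodule of $\C(T,\Phi^{-1}T[1])$, whose dual is $\bigoplus_jN_j^-$. So the $j$-th row of $I^\tr$ is the dimension vector of a quotient of $N_j^-$, and $[K]_j\leq\check f_{N_j^-}(y')$. Hence $\phi_{\Phi^{-1}}(y')=y$. By continuity and symmetry, $\phi_{\Phi^{-1}}=\phi^{-1}$.

Given $X$, choose $Y$ so that equality also holds in \eqref{eq:Ext}. Then
\[e_{\Phi X}(\phi y)\leq\dim\C(\Phi Y,\Phi X[1])=e_X(y).\]
Using $\Phi^{-1}$ gives the reverse inequality. In particular equality holds in \eqref{eq:Ext} for the pair $\Phi Y,\Phi X$. Taking $\Phi X=\Psi^{-1}T$ gives $\phi_{\Psi\Phi}(y)=\ind\Psi\Phi Y=\phi_\Psi(\phi y)$. This proves (1).

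The first formula in (2) is \eqref{eq:Inverse}. Let $E$ have rows $[N_i]$, so that $L=G_1+B(I-E)$. As $B$ is skew-symmetric,
\[BL^\tr-L^{-1}B=BG_1^\tr+BE^\tr B-G_{-1}B\]
is independent of the piece. On the positive orthant $L=G_1$, and there the left side vanishes by Theorem \ref{thm:Palu}(2).

For (3), apply the definition of $\phi$ to $\Phi^n$, and use
\[e_T\circ\phi^n=\check f_{F\Phi^{-n}T}+\sum_if_{F\Phi^{-n}T_i[1]}.\qedhere\]
\end{proof}

Choose $m$ as in Lemma \ref{lem:General}(1) for the modules $J$, $N_i$ and $N_i^-$, and put $\Lambda=m\Z^r$. This lattice is preserved by $\phi^{\pm1}$. Write $T^n=\Phi^nT$ and $g_n=\ind T^n=G_n\mathbf1$, where $\mathbf 1$ is the column of ones.

\begin{corollary}\label{cor:Kappa}
For $y\in\Lambda$ we have $\kappa_{\phi y}\circ\phi=\kappa_y$ and $\kappa_y(g_n)=e_T(\phi^{-n}y)$.
\end{corollary}

\begin{proof}
If $Y$ is general of index $y$, then $\Phi Y$ has index $\phi y$. So $\kappa_{\phi y}\circ\phi\leq e_{\Phi Y}\circ\phi=\kappa_y$, and equality follows by symmetry. This reduces the second formula to $n=0$, where both sides equal $\dim\C(T,Y[1])$.
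\end{proof}

\subsection{The orbit of the cluster-tilting object}
By Lemma \ref{lem:General}(2), each $f_N$ is linear on the cone spanned by the columns of $G_n$, and
\[f_N(g_n)=\hom(FT^n,N),\qquad\check f_N(g_n)=\hom(N,FT^n[1]).\]
The point $g_n$ is interior to this cone. So $t_nN:=t_{g_n}N$ is the only maximizer at $g_n$, and $N/t_nN\in\F_{g_n}$. By Lemma \ref{lem:Filtration} this is the torsion submodule described in the introduction. For each submodule $N'$ the row $([t_nN]-[N'])G_n$ is nonnegative. Also, by \eqref{eq:Four},
\begin{equation}\label{eq:Row}
|[N]G_n|\leq f_N(g_n)+\check f_N(g_n).
\end{equation}
If $L_n$ is the piece of $\phi$ at $g_n$, then $G_{n+1}=L_nG_n$.

\begin{lemma}\label{lem:Bounds}
There is $C$ such that, for all $n$, $h$ and $N$,
\[|G_n^{-1}\phi^n(h)|\leq C|h|,\qquad |([t_{n+1}N]-[t_nN])G_n|\leq C\dim N.\]
\end{lemma}

\begin{proof}
We have $e_{T\oplus T[1]}=\check f_J+f_{DJ}\geq|\cdot|$. Let $\mathcal B$ be a sublevel set of this function containing the unit ball. By Proposition \ref{prop:Action}, the set $\phi^n\mathcal B$ is convex and has the same finite volume as $\mathcal B$. It contains $0$ and the columns of the unimodular matrix $G_n$. Cramer's rule now bounds $G_n^{-1}\phi^n(h)$ for $h\in\mathcal B$.

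Let $Q$ and $Q'$ be the quotients of $t_nN$ and $t_{n+1}N$ by their intersection. Then $Q\in\T_{g_n}\cap\F_{g_{n+1}}$. By \eqref{eq:Row}, Lemma \ref{lem:Filtration} and \eqref{eq:Ext},
\[|[Q]G_n|\leq\hom(FT^n,Q)\leq\dim N\cdot\dim\C(T^n,T^{n+1}[1]).\]
Likewise
\[|[Q']G_n|\leq\hom(Q',FT^n[1])\leq\dim N\cdot\dim\C(T^{n+1},T^n[1]).\]
The last factors do not depend on $n$.
\end{proof}

In particular, for fixed $i,j\in\Z$ and $N$,
\begin{equation}\label{eq:Window}
G_n^{-1}G_{n+j}=O(1),\qquad([t_{n+i}N]-[t_nN])G_{n+j}=O(1).
\end{equation}

The next theorem is proved in Sections \ref{sec:Exp}--\ref{sec:Slow}.

\begin{theorem}\label{thm:Main}
There is $p\geq1$ such that, for every $J$-module $N$, we have $t_{n+p}N=t_nN$ for all large $n$.
\end{theorem}

\begin{corollary}\label{cor:Rational}
Theorem C holds.
\end{corollary}

\begin{proof}
Every rigid object lies in the additive closure of a cluster-tilting object \cite{AIR}, so we may assume $R\in\operatorname{add}T$. By Theorem \ref{thm:Main} the sequence $L_n$ is eventually $p$-periodic. For large $n$ the matrices $\Pi_n=L_{n+p-1}\cdots L_n$ are then conjugate to a single $\Pi$, and $G_{n+jp}=\Pi_n^jG_n$. Now
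\[\dim\C(X,\Phi^nR)=\dim\C(\Phi^nR,X[2])=\ell_nG_n\ind R,\]
where $\ell_n=[t_nFX[2]]+[t_nFX[1]]-[FX[1]]$ is eventually $p$-periodic. Apply the Cayley--Hamilton theorem.
\end{proof}

\section{The exponential part}\label{sec:Exp}

The goal of this section is to split off a subspace on which the orbit evolves by a single matrix. A sequence is \emph{tempered} if it is bounded by a polynomial in $n$ as $n\to+\infty$.

\subsection{Slow modules}
Let $\chi=\sum\chi_jt^j$ be the product of the characteristic polynomials of the pieces of $\phi$. Fix $\rho>1$ smaller than the modulus of every root of $\chi$ outside the closed unit disc. Call a row $\ell$ \emph{slow} if $\ell G_n$ is tempered.

\begin{lemma}\label{lem:Dichotomy}
If $\ell$ is not slow, then $|\ell G_n|/\rho^n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:Window}, $G_{n+j}=L_n^jG_n+O(1)$ for fixed $j\geq0$. Hence $\sum_j\chi_jG_{n+j}=O(1)$. So $z_n=(\ell G_{n+j})_{0\leq j<\deg\chi}$ satisfies $z_{n+1}=\Theta z_n+\epsilon_n$, where $\Theta$ is the companion matrix and $\epsilon_n$ is bounded.

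The components of $z_n$ for eigenvalues of modulus at most $1$ are tempered. The remaining component is
\[z_n^+=\Theta^n\Bigl(z_0^++\sum_{i\geq0}\Theta^{-i-1}\epsilon_i^+\Bigr)+O(1).\]
Thus either $z_n$ is tempered or $|z_n|/\rho^n\to\infty$. Finally $|z_n|\leq C|\ell G_n|$ by \eqref{eq:Window}.
\end{proof}

Fix $N$. The rows $[t_nN]$ take finitely many values, so by Lemmas \ref{lem:Bounds} and \ref{lem:Dichotomy} they are eventually constant modulo slow rows. Call a submodule $N'$ \emph{leading} if $[t_nN]-[N']$ is slow for large $n$. The gap $f_N(g_n)-[N']g_n$ is the sum of the entries of the nonnegative row $([t_nN]-[N'])G_n$. It is tempered if $N'$ is leading, and otherwise its ratio to $\rho^n$ tends to infinity. Hence leading submodules are closed under sums and intersections. Let $tN$ be the smallest one, and let $\bar N$ be the quotient of the largest by the smallest.

\begin{definition}
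A module $N$ is \emph{slow} if $f_N(g_n)$ and $\check f_N(g_n)$ are tempered. Let $\W$ be the category of slow modules and $U$ the real span of their dimension vectors. Put $\bar V=V/U^\perp$, and write $\bar h$ for the image of $h$.
\end{definition}

By \eqref{eq:Row}, all rows in $U$ are slow, so $\bar g_n$ is tempered. A submodule or quotient of a slow module is slow exactly when its dimension vector is slow. The image of a map between slow modules is slow, since $f$ can only decrease on passing to a submodule and $\check f$ on passing to a quotient. Both functions are subadditive on extensions. Thus $\W$ is closed under kernels, cokernels and extensions.

The module $\bar N$ is slow, and its slow submodules correspond to the leading submodules of $N$. For $N\in\W$, let $f_N^\W$ be the function on $\bar V$ obtained by maximizing over slow submodules only, and put $\check f_N^\W=f_N^\W-[N]$.

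\subsection{Germs}
Define the \emph{germ} of $f_N$ by $f'_N=[tN]+f^\W_{\bar N}$. It is the maximum over the leading submodules. It agrees with $f_N$ on the convex cone
\[\OO_N=\{h:[N']h\geq[N'']h\text{ whenever $N'$ is leading and $N''$ is not}\}.\]
For any $c$, this cone contains the ball of radius $c\rho^n$ about $g_n$ once $n$ is large.

If $\psi$ is a combination of linear forms and functions $f_N$, define $\psi'$ by replacing each $f_N$ by its germ. Then $\psi'=\psi$ on those balls, and
\begin{equation}\label{eq:Along}
\psi'(h+w)=\psi'(h)+\psi'(w)\qquad(w\in U^\perp).
\end{equation}
These two properties determine $\psi'$, since the images of the balls cover $\bar V$. Let $M$ be the restriction of $\phi'$ to $U^\perp$. It is linear.

\begin{lemma}\label{lem:Germs}
We have $MU^\perp=U^\perp$. Moreover $(\phi^j)'=(\phi')^j$ for $j\in\Z$, and $e'_X\circ\phi'=e'_{\Phi^{-1}X}$.
\end{lemma}

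\begin{proof}
Let $w\in U^\perp$, and let $N=FX$ be slow. For large $n$ and $|s|\leq\rho^n$ we have $\phi(g_n+sw)=g_{n+1}+sMw$. In particular $M$ is injective. The function
\[e_X(g_{n+1}+sMw)=e_{\Phi^{-1}X}(g_n+sw)\]
is affine in $s$. So is its convex summand $\check f_N$, and hence so is $f_N$. Being nonnegative, both are at most twice their tempered values at $s=0$. Thus $\rho^n[N]Mw$ is tempered, and $[N]Mw=0$.

The same argument applies to $\phi^{-1}$. Compositions of the germs therefore satisfy \eqref{eq:Along}, and the identities follow from uniqueness.
\end{proof}

So $\phi'$ induces a piecewise linear homeomorphism $\bar\phi$ of $\bar V$, preserving the image of $\Z^r$. Put $\OO=\OO_J\cap\bigcap_i\OO_{N_i}$. On this cone $\phi$ and $e_T$ agree with their germs. Fix $n_0$ such that $g_n$ is interior to $\OO$ for all $n\geq n_0$.

\subsection{The splitting}

\begin{proposition}\label{prop:Splitting}
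There is a decomposition $V=V_1\oplus V_0$ into rational subspaces preserved by all pieces of $\phi'$, such that:
\begin{enumerate}
\item $V_1\subseteq U^\perp$, and no eigenvalue of $M$ on $V_1$ is a root of unity;
\item all eigenvalues of $M$ on $Z=U^\perp\cap V_0$ are roots of unity;
\item the $V_0$-component of $G_n$ is tempered, and for $n\geq n_0$ its $V_1$-component is $M^nA$, where $A$ is a fixed matrix with image $V_1$.
\end{enumerate}
Moreover there is a tempered sequence $c_n$ with $|\ell|\leq c_n|\ell G_n|$ for all $\ell\in U$.
\end{proposition}

\begin{proof}
Each piece $L$ of $\phi'$ is a piece of $\phi$ for which the rows of $I$ come from leading submodules. We have $UL=U$ by Lemma \ref{lem:Germs}. Write $BU=\{B\ell^\tr:\ell\in U\}$. Proposition \ref{prop:Action}(2) gives
\[LB\ell^\tr=B(\ell L^{-1})^\tr,\]
so $L$ preserves $BU$. It also shows that the inverses of two pieces differ by a map into $BU$. Thus all pieces of $\phi'$ agree on $V/BU$, as well as on $U^\perp$.

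Put $P_n=L_{n-1}\cdots L_{n_0}=G_nG_{n_0}^{-1}$. Its action on $U$ is tempered and has determinant $\pm1$, so the inverse action is tempered too. This proves the last assertion. It also shows that $P_n^{\pm1}$ is tempered on $\bar V$ and on $BU$. By Kronecker's theorem, the common action of the pieces on $U^\perp\cap BU$ and on $V/(U^\perp+BU)$ has only roots of unity as eigenvalues.

Let $V_1\subseteq U^\perp$ be the sum of the primary components of $M$ for non-cyclotomic irreducible polynomials. Let $V_0$ be the preimage of the sum of the cyclotomic primary components of $V/BU$. The preceding paragraph shows that $V_1\to V/V_0$ is bijective, and (1) and (2) follow. The matrices $P_n^{\pm1}$ are tempered on $BU$ and on $V_0/BU$, and the $L_n$ are bounded. Expanding the product of block triangular matrices shows that $P_n$ is tempered on $V_0$. This gives (3).
\end{proof}

Write $g_n=x_n+u_n$ with $x_n\in V_1$ and $u_n\in V_0$. These are rational vectors with bounded denominators. After increasing $n_0$, the cone $\OO$ contains the ball of radius $\rho^n$ about $x_n$ for every $n\geq n_0$. Thus
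\begin{equation}\label{eq:Step}
\phi(x_n+u)=x_{n+1}+\phi'(u)\qquad(n\geq n_0,\ u\in V_0,\ |u|\leq\rho^n).
\end{equation}

\begin{lemma}\label{lem:Lipschitz}
The Lipschitz constants of $(\phi')^{\pm j}$ on $V_0$ are tempered in $j$. Hence so are those of $\bar\phi^{\pm j}$ on $\bar V=V_0/Z$.
\end{lemma}

\begin{proof}
Let $u\in V_0$ with $|u|\leq1$. If $|(\phi')^iu|\leq\rho^{n_0+i}$ for all $i<j$, then
\[\phi^j(x_{n_0}+u)=x_{n_0+j}+(\phi')^ju.\]
By Lemma \ref{lem:Bounds}, the left side is $G_{n_0+j}$ times a bounded vector. So $|(\phi')^ju|\leq q(j)$ for a polynomial $q$ independent of $u$. For $j$ beyond some $j_0$ we have $q(j)\leq\rho^{n_0+j}$. If $u$ is small enough, the required bounds hold up to $j_0$ by continuity, and then for all $j$ by induction. By homogeneity, $|(\phi')^ju|\leq Cq(j)|u|$ on $V_0$.

By Proposition \ref{prop:Action}(3), the functions $b\,e'_T\circ(\phi')^j\pm((\phi')^j)_i$ are convex and positively homogeneous. Their Lipschitz constants on $V_0$ are bounded by their absolute values on its unit ball, and so are tempered. Subtracting proves the claim for $(\phi')^j$. Its pieces have determinant $\pm1$ on $V_0$, which gives the claim for the inverse.
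\end{proof}

\subsection{Lifting orbits}
Choose $C_0$ with $|(\phi')^ju|\leq C_0\rho^j|u|$ for all $u\in V_0$ and $j\geq0$. Call $y=x+u$ \emph{good} if $u\in V_0$ and $x$ is a finite sum $\sum_{n\geq n_0}k_nx_n$ with $k_n\geq0$ and $C_0|u|\leq\sum k_n\rho^n$. The good vectors form a convex cone that projects onto $V_0$. It contains $x_n\pm u_n$ for large $n$.

\begin{lemma}\label{lem:Lifts}
\begin{enumerate}
\item If $y=x+u$ is good, then $\phi^j(y)=M^jx+(\phi')^ju$ for all $j\geq0$.
\item If $y,y'$ are good, then $e_T(\phi^jy)+e_T(\phi^jy')-e_T(\phi^j(y+y'))$ is tempered.
\item For every $u\in V_0$ there are positive integers $k_n$ such that $\phi^{-n}(k_nx_n+u)$ is tempered.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, all the vectors $M^jx+(\phi')^ju$ lie in $\OO$. This gives (1). Part (2) follows because $e_T$ is Lipschitz, and is linear on $\OO\cap V_1$. For (3), take a tempered $k_n\geq\max_{0\leq j\leq n}|(\phi')^{-j}u|$. By \eqref{eq:Step},
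\[\phi^{n-n_0}\bigl(k_nx_{n_0}+(\phi')^{n_0-n}u\bigr)=k_nx_n+u.\qedhere\]
\end{proof}

\section{Finiteness of the slow category}\label{sec:Finite}

We now show that a slow module reveals itself as slow after a time logarithmic in its dimension. Playing this against the polynomial bounds of the previous section gives a projective generator of $\W$.

\subsection{A Diophantine estimate}

\begin{lemma}\label{lem:Liouville}
There is $\sigma>1$ such that, for all large $n$, every integer row $\ell$ with $|\ell|\leq\sigma^{3n}$ that does not vanish on $V_1$ satisfies $|\ell G_n|\geq\sigma^{4n}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the spectral projection of $V_1$ onto the part where the eigenvalues of $M$ have modulus greater than $1$. Its entries in a rational basis are algebraic. By Kronecker's theorem, every eigenvalue on $V_1$ has a Galois conjugate of modulus greater than $1$. Since $\ell$ is rational, it follows that $\ell\pi\neq0$.

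Liouville's inequality gives $|\ell\pi|\geq C^{-1}|\ell|^{-C}$, and so $|\ell M^nA|\geq C^{-1}\rho^n|\ell|^{-C}$. The difference $\ell G_n-\ell M^nA$ is at most $|\ell|$ times a tempered sequence. Take $\sigma$ close enough to $1$.
\end{proof}

\begin{lemma}\label{lem:Uniform}
For all large $n$ and all slow modules $N$ with $\dim N\leq\sigma^n$, the following hold.
\begin{enumerate}
\item For every $m$, all maps $N^m\to FT^n[1]$ and $FT^n\to N^m$ have slow image.
\item If $N$ is simple in $\W$, every proper nonzero quotient $Q$ of $N$ in $\md J$ satisfies $[Q]x_n\geq\sigma^{3n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\sigma^n$. By Lemmas \ref{lem:Bounds} and \ref{lem:Liouville}, the row $[t_{j+1}N]-[t_jN]$ vanishes on $V_1$ for every $j\geq n$. For very large $j$ the module $t_jN$ is slow. Hence $[t_nN]$ vanishes on $V_1$, as does $[N]$. Since $u_n$ is tempered,
\[f_N(g_n)+\check f_N(g_n)=(2[t_nN]-[N])u_n\leq s^{3/2}.\]

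(1) Let $Q$ be the image of a map $N^m\to FT^n[1]$. Discarding linearly dependent components, we may assume $m\leq\hom(N,FT^n[1])\leq s^{3/2}$. Then $\dim Q\leq s^3$, $f_Q(g_n)=0$ and $\check f_Q(g_n)\leq s^3$. By \eqref{eq:Row} and Lemma \ref{lem:Liouville}, the row $[Q]$ vanishes on $V_1$, so it is slow. As $Q$ is a quotient of a slow module, it is slow. The other case is dual.

(2) The row $[Q]$ is not slow, so some entry of $[Q]G_n$ has absolute value at least $s^4$. All entries are at least $-\check f_N(g_n)\geq-s^{3/2}$. Therefore
\[[Q]x_n\geq s^4-rs^{3/2}-s|u_n|\geq s^3.\qedhere\]
\end{proof}

\subsection{The reduced algebra}

\begin{proposition}\label{prop:Finite}
There is a homomorphism $J\to\bar J$ to a finite dimensional algebra such that restriction identifies $\md\bar J$ with $\W$.
\end{proposition}

\begin{proof}
We first bound the dimension of a slow module $N$ whose top and socle in $\W$ are multiplicity-free. Let $n$ be minimal with $\dim N\leq\sigma^n$. We may assume that $n$ is large.

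Let $u$ be the $V_0$-component of $\mathbf1$, and put $h=k_nx_n+u$ as in Lemma \ref{lem:Lifts}(3). Let $S$ be a composition factor of $N$ in $\W$. Then $[S]h=\dim S$, and Lemma \ref{lem:Uniform}(2) gives $\check f_S(h)=0$. Take a general $Y$ of index $mh$, with $m$ sufficiently divisible. For all these $S$,
\[\Hom(S,FY[1])=0,\qquad\hom(FY,S)\geq m.\]
By \eqref{eq:Four}, $\Hom(FY,-)$ is exact on modules filtered by them.

Choose a map from $FY$ to the top of $N^m$ whose $m$ components into each simple are linearly independent, and lift it to $\alpha:FY\to N^m$. No nonzero map from $N^m$ to a simple object of $\W$ annihilates $\alpha$. Hence no nonzero map with slow image does. By Lemma \ref{lem:Uniform}(1), composition with $\alpha$ is injective on $\Hom(N^m,FT^n[1])$. Therefore
\[m\check f_N(g_n)\leq\hom(FY,FT^n[1])\leq m\,e_{T^n}(h)=m\,e_T(\phi^{-n}h).\]
So $\check f_N(g_n)$ is bounded by a polynomial in $n$ that does not depend on $N$.

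Dually, use $-u$ in place of $u$. Then $f_S(h)=0$ and $[S]h=-\dim S$. The socle of $N$ gives a map $N^m\to FY[1]$, and composition with it is injective on $\Hom(FT^n,N^m)$. This bounds $f_N(g_n)$ in the same way. By \eqref{eq:Row} and Proposition \ref{prop:Splitting}, $\dim N$ is bounded by a polynomial in $n$. Since $\dim N>\sigma^{n-1}$, both $n$ and $\dim N$ are bounded.

Applying this to sums of distinct simples shows that $\W$ has finitely many simples. Every nonzero object has a subquotient of the same Loewy length with simple top and socle, so Loewy lengths are bounded. The spaces $\Hom$ and $\operatorname{Ext}^1$ in $\W$ are finite dimensional. Hence $\W$ has a projective generator \cite[\S8]{Ga}. The forgetful functor to vector spaces is exact and faithful, so it is represented by such a generator. Take $\bar J$ to be its endomorphism algebra.
\end{proof}

We view $\bar V$ as a subspace of $K_0(\operatorname{proj}\bar J)\otimes\R$. If $d$ has weight $y$, then $d\otimes_J\bar J$ has weight $\bar y$. Let $\bar\kappa_{\bar y}$ be the function given by Lemma \ref{lem:General}(3) for $\bar J$.

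\begin{corollary}\label{cor:Conserved}
If $v\in\bar V$ is rational and $\bar\phi$-periodic, then $\bar\kappa_{mv}(\bar g_n)$ is bounded as $n\to+\infty$ for some $m\geq1$.
\end{corollary}

\begin{proof}
Every slow module is a quotient of a sum of copies of $\bar J$, and embeds in a sum of copies of $D\bar J$. So for large $n$, Lemma \ref{lem:Uniform}(1) holds for all slow modules at once.

Let $d$ be a presentation and $\bar d=d\otimes_J\bar J$. The map $C_d\to C_{\bar d}$ is universal among maps to slow modules, and $K_{\bar d}\to K_d$ is universal among maps from them. Hence the maps
\[\Hom(C_{\bar d},FT^n[1])\to\Hom(C_d,FT^n[1]),\qquad\Hom(FT^n,K_{\bar d})\to\Hom(FT^n,K_d)\]
are injective. Thus $e_{\bar d}(\bar g_n)\leq e_d(g_n)$, and so $\bar\kappa_{\bar y}(\bar g_n)\leq\kappa_y(g_n)$ for every weight $y$.

Choose a good $y\in\Lambda$ with $\bar y=mv$. Let $j$ be the largest multiple of the period of $v$ with $j\leq n$. By Lemma \ref{lem:Lifts}(1), $\phi^jy$ also maps to $mv$. Corollary \ref{cor:Kappa} gives
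\[\bar\kappa_{mv}(\bar g_n)\leq\kappa_{\phi^jy}(g_n)=\kappa_y(g_{n-j}),\]
and the right side takes finitely many values.
\end{proof}

\section{The slow part}\label{sec:Slow}

In this section we determine the sequence $\bar g_n$. Until Section \ref{sec:Convex} all modules lie in $\W$, and we drop the superscript from $f^\W_N$ and $\check f_N^\W$.

\subsection{Flat cones}
Call a convex cone in $\bar V$ \emph{flat} if every $f_N$ is linear on it. A flat cone contains no line, because $f_N\geq\max(0,[N])$ and the $[N]$ span the dual of $\bar V$.

The maps $\bar\phi^{\pm1}$ send flat cones linearly onto flat cones. Indeed, $\phi'$ and all the $e'_X$ are linear on the preimage of a flat cone. By Lemma \ref{lem:Germs}, all the $e'_X$ are then linear on the image of that preimage. So are their convex summands, which include every $\check f_N$. The same argument applies to the inverse.

For $v\in\bar V$, let $\K_v$ be the set of $h$ such that $h$ and $v$ span a flat cone. Equivalently, every $N$ has a common maximizer for $h$ and $v$.

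\begin{lemma}\label{lem:Star}
We have $h\in\K_v$ if and only if $[N]h\geq0$ for all $N\in\T_v$ and $[N]h\leq0$ for all $N\in\F_v$. Thus $\K_v$ is a closed convex cone. If $mv$ is a weight, with $m\geq1$, it contains the zero set of $\bar\kappa_{mv}$.
\end{lemma}

\begin{proof}
The only maximizer for $v$ is $N$ when $N\in\T_v$, and is $0$ when $N\in\F_v$. This proves necessity.

Conversely, let $N'\subseteq N$ be a maximizer for $h$, and let $N''$ be the largest maximizer for $v$ in $N'+t_vN$. Then $(N'+t_vN)/N'\in\T_v$ and $(N'+t_vN)/N''\in\F_v$, so $[N'']h\geq[N']h$. Also $[N'']v\geq[t_vN]v$. Thus $N''$ is a common maximizer. The last assertion follows from Lemma \ref{lem:Filtration}.
\end{proof}

Let $Z_v\subseteq\bar V$ be the annihilator of the $v$-semistable modules. It is a rational subspace containing $v$. If $\psi$ is a combination of linear forms and functions $f_N$, write
\[\psi_v(h)=\psi(sv+h)-s\psi(v)\qquad(s\gg0)\]
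for its directional derivative. The function $(f_N)_v$ is the maximum over the maximizers for $v$. Hence $\psi_v(h+w)=\psi_v(h)+\psi_v(w)$ for $w\in Z_v$, and $\psi_v=\psi$ on $\K_v$. If $\psi$ is convex, nonnegative and zero at $v$, then $0\leq\psi_v\leq\psi$, and $\psi_v$ descends to a convex function on $\bar V/Z_v$.

\subsection{Linear growth}

\begin{proposition}\label{prop:Linear}
There is $p\geq1$ such that $\bar g_{n+p}-\bar g_n$ is bounded as $n\to+\infty$.
\end{proposition}

\begin{proof}
Let $\mathfrak K$ be the set of functions $\check f_N+f_{N'}$ that are bounded on $\{\bar g_n\}_{n\geq0}$. It is closed under addition. Call $v$ \emph{admissible} if it is $\bar\phi$-periodic and every member of $\mathfrak K$ vanishes at $v$. The zero vector is admissible. Choose an admissible $v$ with $\dim Z_v$ maximal, and a positive power $\theta=\bar\phi^p$ fixing $v$.

\emph{Step 1: some $\kappa\in\mathfrak K$ has its zero set inside $\K_v$.}
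The fixed set of $\theta$ is a finite union of rational polyhedral cones. So $v$ is a nonnegative combination of rational fixed vectors $v_i$. Let $\kappa$ be the sum of the functions that Corollary \ref{cor:Conserved} attaches to them. If $\kappa(h)=0$, then $v_i\in\K_h$ for all $i$ by Lemma \ref{lem:Star}. Hence $v\in\K_h$, that is, $h\in\K_v$.

\emph{Step 2: we may assume that $\theta_v$ is the identity on $Z_v$.}
The function $\kappa$ vanishes near $v$ in $Z_v$. So the flat cone $\Sigma=\K_v\cap Z_v$ is a neighborhood of $v$ in $Z_v$. Any flat cone with $v$ in its relative interior lies in $\Sigma$, since $f_N$ and $\check f_N$ vanish on it whenever $N$ is $v$-semistable. Therefore $\theta$ restricts to a linear automorphism of $\Sigma$. It preserves a lattice in $Z_v$ and the compact neighborhood $\Sigma\cap(2v-\Sigma)$ of $v$, so it has finite order. After increasing $p$,
\[\theta_v(h+w)=\theta_v(h)+w\qquad(w\in Z_v).\]

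The function $\kappa$ is a maximum of finitely many linear forms, so the distance from $h$ to its zero set is at most $C\kappa(h)$ \cite{Ho}. Thus $\bar g_n$ stays within bounded distance of $\K_v$, and
\begin{equation}\label{eq:Pseudo}
\bar g_{n\pm p}=\theta_v^{\pm1}(\bar g_n)+O(1).
\end{equation}
Let $\pi:\bar V\to\bar V/Z_v$ be the projection. If $\pi\bar g_n$ is bounded, the proposition follows from \eqref{eq:Pseudo}. Suppose that it is unbounded.

\emph{Step 3: a fixed direction in $\bar V/Z_v$.}
Choose $n_i$ with $s_i=|\pi\bar g_{n_i}|\to\infty$ and $\pi\bar g_{n_i}/s_i\to\xi$. By \eqref{eq:Pseudo}, $\pi\bar g_{n_i+jp}/s_i$ tends to $\xi_j=\theta_v^j\xi$ for every $j\in\Z$. Let $\Xi$ be the closed convex cone spanned by the $\xi_j$.

By \eqref{eq:Window}, for any finite set of integers $j$,
\[f_N\Bigl(\sum_j\bar g_{n+jp}\Bigr)=\sum_jf_N(\bar g_{n+jp})+O(1).\]
All arguments here are within bounded distance of $\K_v$, so we may replace $f_N$ by $(f_N)_v$. For $v$-semistable $N$ this function descends to $\bar V/Z_v$, and passing to the limit shows that it is linear on $\Xi$. As for flat cones, it follows that $\Xi$ contains no line and that $\theta_v$ is a linear automorphism of $\Xi$.

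By the Perron--Frobenius theorem there is an eigenvector $\eta\in\Xi$ with positive eigenvalue. Lemma \ref{lem:Lipschitz} forces this eigenvalue to be $1$. For every $\kappa'\in\mathfrak K$, the convex function $\kappa'_v$ is nonnegative and bounded on the $\pi\bar g_n$. So it vanishes on $\Xi$.

\emph{Step 4: lifting the fixed direction.}
Lift $\eta$ to $h\in\bar V$. After adding a large multiple of $v$ we have $\kappa(h)=\kappa_v(h)=0$. So $h\in\K_v$, and $\kappa'(h)=\kappa'_v(h)=0$ for all $\kappa'\in\mathfrak K$.

Write $\theta h=h+w$ with $w\in Z_v$. Since $\theta^{\pm1}$ preserves $\K_v$ and agrees with $\theta_v^{\pm1}$ there, $h+jw\in\K_v$ for all $j\in\Z$. Thus $\pm w\in\Sigma$, and $w=0$.

Hence $v+h$ is admissible. The nonnegative functions $f_N$ and $\check f_N$ are additive on $v$ and $h$, so every $(v+h)$-semistable module is $v$-semistable. Thus $Z_{v+h}$ contains $Z_v$. It also contains $v+h\notin Z_v$, contradicting the choice of $v$.
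\end{proof}

The next argument treats the orbit as a machine with finitely many counters, in the manner of Karp and Miller \cite{KM}.

\begin{lemma}\label{lem:Progression}
There are $p\geq1$ and $n_1\geq n_0+p$ with $\bar g_{n_1-p}+\bar g_{n_1+p}=2\bar g_{n_1}$.
\end{lemma}

\begin{proof}
With $\theta$ as above, put $a_j=\theta^j\bar g_{n_0}$. The differences $\delta_j=a_{j+1}-a_j$ take finitely many values. The map $\theta$ is a combination of a linear map and finitely many maxima of integral linear forms. Let $\ell_1,\dots,\ell_k$ be the differences of these forms. Then
\[\delta_{j+1}=\theta(a_j+\delta_j)-\theta(a_j)\]
is determined by $\delta_j$ and by the integers $\ell_ia_j$ truncated to a fixed bounded interval.

Choose a maximal subset $\Omega\subseteq\{1,\dots,k\}$ for which $\min_{i\in\Omega}|\ell_ia_j|$ is unbounded; the empty minimum is $\infty$. By maximality, the other $\ell_ia_j$ are uniformly bounded whenever this minimum is large. As the increments are bounded, there are arbitrarily long intervals of $j$ on which the minimum is large and the signs of the $\ell_ia_j$, for $i\in\Omega$, are constant.

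On such an interval the state $(\delta_j,(\ell_ia_j)_{i\notin\Omega})$ lies in a fixed finite set and determines the next state. If the interval is long enough, the state runs twice through a cycle, of length $q$ say. Then $a_j+a_{j+2q}=2a_{j+q}$ for some $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}\label{sec:Convex}
One arithmetic progression gives a convexity inequality at every later time. To use it we need a function whose germ descends to $\bar V$.

\begin{lemma}\label{lem:Balanced}
There are $k\geq0$, $m\geq1$ and an object $Y$ such that the germ of $\psi=m\,e_T\circ\phi^k+e_Y$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Apply Section \ref{sec:Exp} to $\Phi^{-1}$. This gives a subspace $V_1^-$ with an automorphism $M_-$, decompositions $g_{-n}=x_n^-+u_n^-$, and a cone of vectors that we call \emph{backward good}.

For $y\in\Lambda$, let $\lambda_y$ be the restriction of the germ of $\kappa_y$ to $U^\perp$. Here germs are still taken along the forward orbit. Corollary \ref{cor:Kappa} gives $\lambda_{\phi^{-1}y}=\lambda_y\circ M$.

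Let $y,y'\in\Lambda$ be backward good. Evaluate $\kappa_{y+y'}\leq\kappa_y+\kappa_{y'}$ at $g_n+w$, where $n$ is large, $w\in U^\perp$ and $|w|\leq\rho^n$. This gives
\[(\lambda_{y+y'}-\lambda_y-\lambda_{y'})(w)\leq\kappa_y(g_n)+\kappa_{y'}(g_n)-\kappa_{y+y'}(g_n).\]
The right side is tempered, by Corollary \ref{cor:Kappa} and by Lemma \ref{lem:Lifts}(2) for $\Phi^{-1}$. Therefore $\lambda_{y+y'}=\lambda_y+\lambda_{y'}$.

Choose $m$ so that all $mx_n^-$ and $mu_n^-$ lie in $\Lambda$, and fix a large $k$. The vectors $y_j=mx^-_{k+j}=\phi^{-j}y_0$ are backward good. They satisfy $\sum q_jy_j=0$, where $q=\sum q_jt^j$ is the characteristic polynomial of $M_-$. Separating positive and negative coefficients and using additivity gives $\lambda_{y_0}\circ q(M)=0$. No root of $q$ is a root of unity, so $q(M)$ is invertible on $Z$. Thus $\lambda_{y_0}$ vanishes on $Z$.

Finally, $y=mg_{-k}$ and $y'=m(x_k^--u_k^-)$ are backward good and sum to $2y_0$. So $\lambda_y+\lambda_{y'}$ vanishes on $Z$. Since $T^{-k}$ is rigid, $\kappa_y=m\,e_{T^{-k}}=m\,e_T\circ\phi^k$. Take $Y$ general of index $y'$.
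\end{proof}

\begin{proposition}\label{prop:Arithmetic}
With $p$ as in Lemma \ref{lem:Progression}, $\bar g_{n-p}+\bar g_{n+p}=2\bar g_n$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in Lemma \ref{lem:Balanced}. The restriction of $\psi'$ to $V_0$ descends to a rational piecewise linear function $\bar\psi$ on $\bar V$. The numbers $s_n=\bar\psi(\bar g_n)$ have bounded denominators, and $s_n=O(n)$ by Proposition \ref{prop:Linear}.

Lift $\bar g_{n_1-p}$ and $\bar g_{n_1+p}$ to points $a,a'\in V_0$. Their midpoint lifts $\bar g_{n_1}$. For $j\geq0$ we have
\[\psi'\circ(\phi')^j=m\,e'_T\circ(\phi')^{k+j}+e'_{\Phi^{-j}Y},\]
and both summands are convex. Evaluating on $[a,a']$ gives $s_{n-p}+s_{n+p}\geq2s_n$ for all $n\geq n_1$. Along each residue class modulo $p$, the differences $s_{n+p}-s_n$ are thus nondecreasing, bounded and discrete. So equality holds for large $n$.

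It follows that $e'_T\circ(\phi')^j$ is affine on $[a,a']$ for all large $j$. By Proposition \ref{prop:Action}(3), each coordinate of $(\phi')^j$ is then both convex and concave on $[a,a']$. Projecting to $\bar V$ proves the claim.
\end{proof}

Let $N$ be any $J$-module. For large $n$, the submodule $t_nN$ is the unique leading submodule $N'$ maximizing $[N'/tN]\bar g_n$. There are finitely many such rows, and along each residue class modulo $p$ their values are eventually affine functions of $n$. The maximizer is therefore eventually constant on each class. This proves Theorem \ref{thm:Main}.\qed

\section{Ginzburg algebras}\label{sec:Ginzburg}

Let $\Gamma$ be either a Jacobi-finite Ginzburg algebra or the 3-Calabi-Yau completion of a basic $\tau_2$-finite algebra \cite{Ke}. Let $\C$ be the quotient of $\operatorname{per}\Gamma$ by the dg modules with finite dimensional total homology. By \cite[\S2]{Am}, and \cite[Appendix]{KY} in the completed case, $\C$ satisfies our standing hypotheses. The image $T$ of $\Gamma$ is cluster-tilting, with $J=H_0\Gamma$. We take $\Phi=[-1]$.

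\subsection{The trichotomy}
By the same references, the homological truncations of perfect modules are perfect and $\C(X,Y)=\varinjlim_m\Hom(\tau_{\geq m}X,Y)$. If $E$ has finite dimensional total homology in nonnegative degrees, Calabi-Yau duality gives
\begin{equation}\label{eq:Depth}
\Hom(E,\Gamma[j])\cong DH_{j-3}E=0\qquad(j\leq2).
\end{equation}
Taking $E=\tau_{<m}\Gamma$ yields the standard identification $H_n\Gamma\cong\C(T,T[-n])=FT^n$ for $n\geq0$.

\begin{theorem}\label{thm:Ginzburg}
The conclusions of Theorem A hold for $\Gamma$.
\end{theorem}

\begin{proof}
Rationality follows from Corollary \ref{cor:Rational}. We have $b_n=e_{T[1]}(g_n)\leq C|g_n|$. Conversely, $g_n$ differs from the weight of the minimal presentation of $FT^n$ by at most $1$ in each coordinate, since $T^n$ is basic. So $|g_n|\leq Cb_n+1$.

Suppose $V_1\neq0$. The rows of $G_n$ are sign-coherent, because $f_S$ is linear on the cone of its columns for each simple $S$. Hence $|g_n|\asymp|G_n|\asymp n^k\lambda^n$ by Proposition \ref{prop:Splitting}. Here $\lambda>1$ is the spectral radius of $M$ on $V_1$, which is an algebraic unit.

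Suppose $V_1=0$. Then every module is slow and $\bar V=V$. By Proposition \ref{prop:Arithmetic}, $g_n$ is eventually affine on each residue class, and hence so is $b_n$. If $g_n$ is unbounded, all the slopes of $b_n$ are positive, since $|g_{n+1}|\asymp|g_n|$. If it is bounded, it is periodic, because $\phi$ permutes $\Z^r$. Then $b_n$ is periodic too.
\end{proof}

\subsection{Weights}
The 3-Calabi-Yau completion of $A$ is $\Gamma=\bigoplus_{m\geq0}\mathbb S_2^{-m}A$, with the $m$-th summand placed in weight $m$.

\begin{theorem}\label{thm:Weights}
Theorem B holds.
\end{theorem}

\begin{proof}
Put $\Gamma_n=(\tau_{\geq n}\Gamma)[-n]$, a weight-graded perfect module with image $T^n$ in $\C$. The fiber of $\Gamma_n\to\Gamma[-n]$ has homology in degrees at most $-2$. Together with \eqref{eq:Depth}, this gives
\[\Hom(\Gamma_n,S[i])\cong D\Hom(S,\Gamma_n[3-i])=0\qquad(i\geq2)\]
for every simple $S$. So $\Gamma_n$ is the cone of a map between sums of weight-shifted summands of $\Gamma$. Taking $H_0$ of this map gives a graded presentation attached to $T^n$.

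Let $\gamma_n\in\Z[q^{\pm1}]^r$ be the class of $\Gamma_n$, and let $\delta_n$ be the column of graded dimensions of $H_n\Gamma$. The triangle $\Gamma_{n+1}[1]\to\Gamma_n\to H_n\Gamma$ gives
\[\gamma_n+\gamma_{n+1}=B_q\delta_n,\]
where the columns of $B_q$ are the classes of the simple modules.

Let $I_i$ be an indecomposable injective $J$-module. Its submodule $t_nI_i$ is the unique maximizer, so it is stable under the weight action and hence graded. We have
\[\Hom(FT^n,I_i)=\Hom(FT^n,t_nI_i),\qquad\Hom(t_nI_i,FT^n[1])=0.\]
So \eqref{eq:Four} for $N=t_nI_i$ gives $\delta_n=D_n\gamma_n$, where the matrix $D_n$ over $\Z[q^{\pm1}]$ depends only on the graded dimensions of the $t_nI_i$. By Theorem \ref{thm:Main}, $D_n$ is eventually periodic. Since $\gamma_{n+1}=(B_qD_n-1)\gamma_n$, the series $\sum\delta_nt^n$ is rational.
\end{proof}

\begin{example}
Let $Q$ have two vertices and $m\geq2$ parallel arrows. Here $H_n\Gamma=\tau^{-n}\Bbbk Q$ by \cite{He}, and
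\[\sum_nb_nt^n=\frac{(m+2)(1+t)}{1-(m^2-2)t+t^2}.\]
These quivers exhibit the two extremes of the splitting. For $m=2$ we have $V_1=0$, every module is slow, and $b_n=8n+4$. For $m\geq3$ we have $V_1=V$, no nonzero module is slow, and $\lambda+\lambda^{-1}=m^2-2$.
\end{example}

\end{document}
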